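# A short proof of the Hidano–Yokoyama global existence theorem, with bounded conformal energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hidano and Yokoyama proved global existence for quasilinear wave systems in three space dimensions with null quadratic terms and general cubic terms, for small $H^4\times H^3$ data of low weight. We derive their full theorem from one multiplier identity and one differential inequality. The proof also removes the losses of small powers of $t$ from their estimates.

## 1. Introduction

### The theorem

For $u=(u_1,\dots,u_N)$ on $[0,\infty)\times\mathbb R^3$, consider

$$
\begin{gathered}
\Box u_i+h_i^{\alpha\beta}\partial_\alpha\partial_\beta u_i+F_i^{jk,\alpha\beta}\partial_\alpha u_j\,\partial_\beta u_k+H_i(u,\partial u)=0,\\
h_i^{\alpha\beta}=F_i^{j,\alpha\beta\gamma}\partial_\gamma u_j+G_i^{\alpha\beta}(u,\partial u),\qquad (u,\partial_tu)|_{t=0}=(f,g).
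\end{gathered}\tag{1}
$$

Here $\Box=\partial_t^2-\Delta$, $\partial=(\partial_t,\nabla)$, $h_i^{\alpha\beta}=h_i^{\beta\alpha}$, and repeated indices other than $i$ are summed. The $G_i^{\alpha\beta}$ and $H_i$ are homogeneous polynomials of degrees 2 and 3. The constants $F$ satisfy the null condition:

$$
F_i^{j,\alpha\beta\gamma}\xi_\alpha\xi_\beta\xi_\gamma=F_i^{jk,\alpha\beta}\xi_\alpha\xi_\beta=0\quad\text{whenever }\xi_0^2=\xi_1^2+\xi_2^2+\xi_3^2 .
$$

Write $r=|x|$, $\omega=x/r$, $\langle y\rangle=(1+y^2)^{1/2}$ and $\|\cdot\|=\|\cdot\|_{L^2(\mathbb R^3)}$. Put

$$
\Omega=x\times\nabla,\quad L=x\partial_t+t\nabla,\quad \Lambda=x\cdot\nabla,\quad S=t\partial_t+\Lambda,\quad T=\nabla+\omega\partial_t .
$$

We use the two families $Z=(\partial,\Omega)$ and $\Gamma=(\partial,\Omega,L,S)$. The symbol $Z^{\le k}w$ denotes the list of all products of at most $k$ fields from $Z$ applied to $w$, and similarly for other families. The data norm of [HY] is

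$$
\begin{aligned}
\mathcal D(f,g)={}&\sum_{|a|+|b|\le3}\big(\|\nabla\partial_x^a\Omega^bf\|+\|\partial_x^a\Omega^bg\|\big)
+\sum_{|a|+|b|\le2}\big(\|\nabla\partial_x^a\Omega^b\Lambda f\|+\|\partial_x^a\Omega^b\Lambda g\|\big)\\
&+\|f\|+\sum_{|b|\le2}\big(\|\Omega^b\Omega f\|+\|\Omega^b\Lambda f\|+\|r\Omega^bg\|\big).
\end{aligned}
$$

**Theorem.** *Let $\eta>0$. There are $\varepsilon,C>0$ such that, if $\mathcal D(f,g)<\varepsilon$, then (1) has a unique global $C^2$ solution, and $V=\Gamma^{\le1}Z^{\le2}u$ satisfies*

$$
\begin{aligned}
&\|(V,\partial V)\|_{L^\infty((0,\infty);L^2)}+\big\|\langle t-r\rangle^{-1/2-\eta}\,TV\big\|_{L^2((0,\infty)\times\mathbb R^3)}\\
&\qquad+\sup_{t_1>0}\,\langle t_1\rangle^{-1/4}\big\|(r^{-5/4}V,\ r^{-1/4}\partial V)\big\|_{L^2((0,t_1)\times\mathbb R^3)}\le C\,\mathcal D(f,g).
\end{aligned}\tag{2}
$$

This contains [HY, Theorem 1.3]. That theorem bounds these same norms for derivatives of $u$ of order at most three that involve at most one $L$ or $S$. By the commutation relations, each such derivative is a linear combination of entries of $V$.

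### Previous results

Global existence under the null condition is due to Christodoulou [C] and Klainerman [K]; see also [H]. Christodoulou's theorem holds for $H^4\times H^3$ data with high weights. For equations without cubic terms, Alinhac [A2] reached this regularity by his ghost weight method, and Hidano and Zha [HZ] lowered the weight. Hidano and Yokoyama [HY] then treated the full system (1).

Later results need less decay of the data, but they do not contain that theorem.

- Facci and Metcalfe [FM] use only the fields $Z$. They take sufficiently many derivatives, and their nonlinearities do not involve $u$ itself.
- Zhang and Zhou [ZZ] treat a scalar quadratic equation with $H^{7/2+}$ data and angular regularity, by Littlewood–Paley and bilinear estimates.
- Gao, Li and Yin [GLY] treat smoother data for cubic systems without quadratic or $u^3$ terms.

The only proof of the full theorem that I know is the original one. It couples five norms with different growth rates through four separate estimates: ghost weight energy, conformal energy, the Li–Yu $L^2$ estimate, and a variable-coefficient Keel–Smith–Sogge estimate. The nonlinear terms are treated case by case, inside and outside $r=(1+t)/2$.

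### What is new

We prove the single inequality $\mathcal E'+cB^2\le C(1+t)^{-5/4}\mathcal E$, where $\mathcal E\approx\|(V,\partial V)\|^2$ and $B$ controls the space-time norms. There are three simplifications.

1. We put a ghost weight in the conformal multiplier too. The conformal energy then stays bounded, and the Li–Yu estimate is not needed.
2. We read the space-time norms as weighted control of one more vector field, $\Gamma V$. The quadratic commutator terms then reduce to three products, each estimated on all of $\mathbb R^3$ at once.
3. We commute with $\partial_t$, so higher time derivatives have to be eliminated only at $t=0$.

The conclusion is also stronger. In [HY], the norms of $(S+2,\Omega,L)\Omega^bu$ may grow like $t^\delta$, and the last norm in (2) loses an extra $t^{\delta/2}$, for some $\delta>0$. Here $\delta=0$.

The ingredients have classical sources. The restriction to one $L$ or $S$ is from [HY], and the ghost weight is from [A1]. The conformal and radial multipliers are Morawetz's [M1, M2], with a radial weight as in [St, HWY]. Pairing decay in $r$ with local energy goes back to [KSS]. We compute with $rw$ as in [DR], and ghost weights were combined with $r^p$ multipliers in [MR]. Lemma 2 is a variant of inequalities in [Si]. Bounded lower-order conformal energy was obtained under different hypotheses in [Z].

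We quote only the Sobolev embeddings on $\mathbb R^n$ and $S^2$, and the classical local theory stated in Section 6.

## 2. Preliminaries

In Sections 2–5, $t\ge0$, and $u,v,w$ are smooth and compactly supported in $x$, locally uniformly in $t$. Constants depend only on the system and on $\eta$. Set

$$
s=t+r,\qquad q=t-r,\qquad \tau=1+t,\qquad \rho=\langle s\rangle\langle q\rangle,\qquad m=\langle r\rangle^{-2/3},
$$

$$
\partial_\pm=\partial_t\pm\partial_r,\qquad \bar\nabla=\nabla-\omega\partial_r,\qquad D_r=\partial_r+\tfrac1r,\qquad D_\pm=\partial_t\pm D_r .
$$

Note that $\langle q\rangle\le\langle s\rangle\le\langle q\rangle+2r$, and that $\langle q\rangle\approx\tau$ where $r\le\tau/2$. The conformal multiplier is

$$
K=\langle s\rangle^2D_++\langle q\rangle^2D_-=2\big(\partial_t+t(S+2)+x\cdot L\big).\tag{3}
$$

For $\mu=m$ or $\mu=m/\rho$, the function $\log\mu$ is smooth and even in $r$, with bounded first and second derivatives in $(t,r)$. Its first and second derivatives in $(t,x)$ are therefore bounded. Since $\Omega\mu=0$,

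$$
|Z^{\le2}\mu|\lesssim\mu .\tag{4}
$$

### Vector fields and null forms

The linear spans of $Z$ and of $\Gamma$ are Lie algebras, and $[\partial,\Gamma]\subset\operatorname{span}\partial$. Each field in $\Gamma$ commutes with $\Box$, except that $\Box S=(S+2)\Box$. We have

$$
S=\tfrac12(s\partial_++q\partial_-),\quad L=\tfrac12\omega(s\partial_+-q\partial_-)+t\bar\nabla,\quad |\Omega w|=r|\bar\nabla w|,\quad T=\omega\partial_++\bar\nabla .
$$

Consequently

$$
\begin{aligned}
2|\Gamma w|^2&=\langle s\rangle^2(\partial_+w)^2+\langle q\rangle^2(\partial_-w)^2+(\langle s\rangle^2+\langle q\rangle^2)|\bar\nabla w|^2\\
&\approx\langle s\rangle^2|Tw|^2+\langle q\rangle^2|\partial w|^2 .
\end{aligned}\tag{5}
$$

Let $Q_1(v,w)=c^{\alpha\beta}\partial_\alpha v\,\partial_\beta w$ and $Q_2(v,w)=c^{\alpha\beta\gamma}\partial_\gamma v\,\partial_\alpha\partial_\beta w$ denote any constant-coefficient forms satisfying the null condition. For each field $\Gamma$,

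$$
\Gamma Q(v,w)=Q(\Gamma v,w)+Q(v,\Gamma w)+\tilde Q(v,w),\tag{6}
$$

where $\tilde Q$ is a null form of the same type. Indeed, its symbol is the derivative of the symbol of $Q$ along a linear vector field tangent to the null cone.

Put $T_0=0$ and $\xi=\partial q=(1,-\omega)$, which is a null vector. Then

$$
\partial_\alpha=T_\alpha+\xi_\alpha\partial_t,\qquad \partial_\alpha\partial_\beta=T_\alpha\partial_\beta+\xi_\alpha T_\beta\partial_t+\xi_\alpha\xi_\beta\partial_t^2 .\tag{7}
$$

When (7) is inserted in a null form, the term without $T$ vanishes. So (5) gives

$$
|Q_1(v,w)|\lesssim\rho^{-1}|\Gamma v||\Gamma w|,\qquad |Q_2(v,w)|\lesssim\rho^{-1}|\Gamma v||\Gamma\partial w| .\tag{8}
$$

### Hardy and Sobolev inequalities

**Lemma 1.** *Let $\mu\ge0$ be a nonincreasing $C^1$ function of $r>0$, with $\mu=O(r^{-1/2})$ near $0$. Then*

$$
\|D_rw\|=\|\partial_rw\|,\qquad \int\mu\,\frac{w^2}{r^2}\,dx\le4\int\mu\,(D_rw)^2dx .\tag{9}
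$$

*Moreover,*

$$
\|\langle s\rangle w/r\|\lesssim\|\Gamma^{\le1}w\|\approx\|\langle s\rangle D_+w\|+\|\langle q\rangle D_-w\|+\|\langle s\rangle\bar\nabla w\| .\tag{10}
$$

*Proof.* Since $rD_rw=\partial_r(rw)$, integration by parts gives

$$
-\int\beta'(r)\,w^2dx=2\int\beta\,w\,D_rw\,dx
$$

when $r^2\beta\to0$ at $0$. The choices $\beta=1/r$ and $\beta=\mu/r$ give the two parts of (9). The choice $\beta=q$ gives $\|w\|\le2\|qD_rw\|$.

Apply (9) with $\mu=1$ to $\langle q\rangle w$, and use $\langle s\rangle\le\langle q\rangle+2r$. This gives

$$
\|\langle s\rangle w/r\|\lesssim\|w\|+\min\big(\|\langle q\rangle\partial_rw\|,\ \|\langle q\rangle D_rw\|\big).
$$

Hence both sides of the claimed equivalence control $\|\langle s\rangle w/r\|$, which is at least $\|w\|$. The equivalence now follows from (5) and $D_\pm w=\partial_\pm w\pm w/r$. ∎

**Lemma 2.** *At each fixed time,*

$$
\|m^{-1}w\|_{L^\infty}\lesssim\|Z^{\le1}w\|_{H^1},\tag{11}
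$$

$$
\|m^{-1}vw\|\lesssim\|Z^{\le1}v\|\,\|w\|_{H^1},\tag{12}
$$

$$
\langle r\rangle\rho\,|w|^2\lesssim\|\Gamma^{\le1}Z^{\le1}w\|^2 .\tag{13}
$$

*Proof.* Without the weight, (11) and (12) follow from $H^2\subset L^\infty$ and $H^1\subset L^4$. Integrating along rays gives

$$
r^2\int_{S^2}|w(r\omega)|^3d\omega\le3\int w^2|\nabla w|\,dx\lesssim\|w\|_{H^1}^3 .
$$

Thus $r^{2/3}\|w(r\cdot)\|_{L^3(S^2)}\lesssim\|w\|_{H^1}$. Now (11) follows from $W^{1,3}(S^2)\subset L^\infty(S^2)$. Likewise (12) follows from $H^1(S^2)\subset L^6(S^2)$ and Hölder's inequality on each sphere.

For (13), let $n(r)=\|(1-\Delta_{S^2})^{3/4}w(r\cdot)\|_{L^2(S^2)}^2$. Then

$$
|w|^2\lesssim n\lesssim\|w\|^2_{H^2(S^2)},\qquad |n'|\lesssim\|w\|_{H^2(S^2)}\|\partial_rw\|_{H^1(S^2)} .
$$

Since $|\partial_r(r\rho)|\le3\langle s\rangle^2$, integrating $\partial_r(r\rho n)$ from $0$ gives

$$
\begin{aligned}
\sup_r\,r\rho n&\lesssim\int_0^\infty\Big(\langle s\rangle^2\|w\|_{H^2(S^2)}^2+r^2\langle q\rangle^2\|\partial_rw\|_{H^1(S^2)}^2\Big)dr\\
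&\lesssim\|\langle s\rangle w/r\|^2+\|\langle s\rangle\bar\nabla\Omega^{\le1}w\|^2+\|\langle q\rangle\partial_r\Omega^{\le1}w\|^2 .
\end{aligned}
$$

By (5) and (10), this proves (13) for $r\ge1$. On the unit ball $\langle s\rangle\approx\langle q\rangle\approx\tau$, so (5) and (10) give $\tau\|w\|_{H^2(r<1)}\lesssim\|\Gamma^{\le1}Z^{\le1}w\|$. This proves (13) for $r<1$. ∎

## 3. The nonlinear terms

Let $u$ solve (1). Put

$$
U=(u,\partial u),\qquad V_k=\Gamma^{\le1}Z^{\le k}u,\qquad W_k=(V_k,\partial V_k),\qquad V=V_2,\qquad W=W_2 .
$$

Write $\mathbf a\prec\mathbf b$ if each entry of $\mathbf a$ is a constant-coefficient linear combination of entries of $\mathbf b$. The commutation relations give

$$
ZV_k\prec V_{k+1},\qquad ZW_k\prec W_{k+1},\qquad Z\Gamma V_k\prec\Gamma V_{k+1},
$$

$$
Z^{\le k+1}U\prec\Gamma^{\le1}Z^{\le k}U\prec W_k\prec V_{k+1}.
$$

We use these relations freely. Define

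$$
E(t)=\|W\|,\qquad Y(t)=\|m\rho^{-1}\Gamma V\|+\|m\rho^{-1}KZ^{\le2}u\|+\tau^{-1}\|mW\| .
$$

By (11), (13) and $\langle s\rangle\lesssim\langle r\rangle\langle q\rangle$,

$$
|V_1|\lesssim mE,\qquad |Z^{\le1}U|\lesssim(\langle r\rangle\rho)^{-1/2}E\lesssim\langle s\rangle^{-1}E .\tag{14}
$$

Each entry of $V$ has the form $v=\Theta u_i$, with $\Theta$ in $\Gamma^{\le1}Z^{\le2}$. For such an entry put $\mathcal N_v=\Box v+h_i^{\alpha\beta}\partial_\alpha\partial_\beta v$.

**Lemma 3.** *At any time at which $E\le1$,*

$$
\|m^{-1}\rho\,\Box Z^{\le2}u\|\lesssim E^2,\qquad \|\mathcal N_v\|\lesssim EY .\tag{15}
$$

*Proof.* Let $\Pi=|W_0||W_2|+|W_1|^2$. For the first product use $|W_0|\lesssim|V_1|\lesssim mE$. For the second, apply (12) to the pairs $(W_1,W_1)$ and $(mW_1,W_1)$, using (4). This gives

$$
\|m^{-1}\Pi\|\lesssim E^2,\qquad\|\Pi\|\lesssim E\|mW\| .\tag{16}
$$

The cubic terms of (1) are sums of products of the form $U\cdot U\cdot Z^{\le1}U$.

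*The first estimate.* By (6) and (8), the quadratic terms of $\Box Z^{\le2}u$ are $O(\rho^{-1}\Pi)$. In each cubic term, at most three fields $Z$ are distributed over three factors $U$. So two factors belong to $Z^{\le1}U$, and the third is $O(|W|)$. By (14),

$$
\rho\,|\Box Z^{\le2}u|\lesssim\Pi+\langle r\rangle^{-1}E^2|W| .
$$

Now apply (16).

*Quadratic terms of $\mathcal N_v$.* Apply $\Theta$ to (1), with $S$ replaced by $S+2$ if it occurs, and use (6). The term $F_i^{j,\alpha\beta\gamma}\partial_\gamma u_j\,\partial_\alpha\partial_\beta v$ cancels in $\mathcal N_v$. The remaining quadratic terms have the following forms, with $j+k=2$:

$$
Q_1(V_j,Z^{\le k}u),\qquad Q_2(V_j,Z^{\le k}u),\qquad Q_2(Z^{\le k}u,V_j)\ \text{ with }j\le1 .
$$

By (8), the first two are $O(\rho^{-1}|\Gamma V_j||W_k|)$ and the third is $O(\rho^{-1}|\Gamma V_{j+1}||V_k|)$. So all are bounded by a constant times

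$$
\rho^{-1}|\Gamma V_2||V_1|+\rho^{-1}|\Gamma V_1||V_2|+\rho^{-1}|\Gamma V_0||W_2| .
$$

By (4), $\|Z^{\le2-j}(m\rho^{-1}\Gamma V_j)\|\lesssim Y$. Each of the three products therefore has norm $O(EY)$. For the first, use (14). For the second, apply (12) to $(m\rho^{-1}\Gamma V_1,V_2)$. For the third, apply (11) to $m\rho^{-1}\Gamma V_0$.

*Cubic terms of $\mathcal N_v$.* The term $G_i^{\alpha\beta}\Theta\partial_\alpha\partial_\beta u_i$ cancels up to a commutator of size $O(|U|^2|W_2|)$. Every other term has the form

$$
\Gamma^{\le1}Z^{\le j}U\cdot Z^{\le k}U\cdot Z^{\le l}U,\qquad j+k+l\le3,\quad j\le2,\quad l\le k .
$$

Here $l\le1$, so the last factor is $O(\tau^{-1}E)$ by (14). The first two factors are $O(|W_j|)$ and $O(|W_{2-j}|)$. Hence all cubic terms are $O(\tau^{-1}E\,\Pi)$, and by (16) their norm is $O(E^2Y)$. ∎

## 4. The multiplier identity

Let $A_\pm(t,r)$ be continuous, and $C^1$ for $r>0$. Suppose that $A_+=A_-$ at $r=0$ and that $\partial A_\pm=O(r^{-1/2})$ there. Then

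$$
\frac{d}{dt}e[w]+b[w]=2\int(A_+D_+w+A_-D_-w)\,\Box w\,dx,\tag{17}
$$

where

$$
\begin{aligned}
e[w]&=\int\Big(A_+(D_+w)^2+A_-(D_-w)^2+(A_++A_-)|\bar\nabla w|^2\Big)dx,\\
b[w]&=\int\Big(-(\partial_-A_+)(D_+w)^2-(\partial_+A_-)(D_-w)^2+\kappa|\bar\nabla w|^2\Big)dx,\\
\kappa&=2(A_+-A_-)/r-\partial_+A_+-\partial_-A_- .
\end{aligned}
$$

To prove this, put $\psi=rw$, so that $rD_\pm w=\partial_\pm\psi$ and $r\Box w=\partial_+\partial_-\psi-r^{-2}\Delta_{S^2}\psi$. After integration by parts on $S^2$, the right side of (17) equals

$$
\int_0^\infty\!\!\int_{S^2}\Big(A_+\partial_-(\partial_+\psi)^2+A_-\partial_+(\partial_-\psi)^2+r^{-2}(A_+\partial_++A_-\partial_-)|\nabla_{S^2}\psi|^2\Big)d\omega\,dr .
$$

Now integrate by parts in $r$. The boundary term at $r=0$ is a multiple of $(A_+-A_-)w^2$, so it vanishes. This gives (17).

### The weights

Decreasing $\eta$ strengthens the theorem, so assume $\eta\le1/6$. Fix a parameter $R\ge1$. **No constant below depends on $R$.** Put

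$$
p(y)=\int_0^y\langle z\rangle^{-1-2\eta}dz,\qquad \phi(y)=2+2p(\infty)-p(y),\qquad \sigma(r)=p(r)+\Big(\frac r{r+R}\Big)^{1/2}.
$$

Then $\phi\approx1$ and $\phi(q)\pm\sigma(r)\approx1$. The function $\sigma$ is concave and vanishes at $0$, and

$$
\sigma'=\langle r\rangle^{-1-2\eta}+\tfrac12R\,r^{-1/2}(r+R)^{-3/2}.
$$

It follows that

$$
m^2\le\sigma'\le\sigma/r\lesssim\langle r\rangle\sigma',\qquad r^{-1/2}\lesssim R^{1/2}\sigma'+R^{-1/2}.\tag{18}
$$

Define $B(t)\ge0$ by

$$
B^2=\int\Big(p'(q)|TV|^2+\sigma'\big(|\partial V|^2+r^{-2}|V|^2\big)+\rho^{-2}|KZ^{\le2}u|^2\Big)dx .
$$

### The first multiplier

Take $A_\pm=\frac12(\phi(q)\pm\sigma)$, and call the resulting functionals $e_1,b_1$. The multiplier is $X=\phi(q)\partial_t+\sigma D_r$, and

$$
-\partial_-A_+=p'(q)+\tfrac12\sigma',\qquad-\partial_+A_-=\tfrac12\sigma',\qquad\kappa=p'(q)+2\sigma/r-\sigma'\ge p'(q)+\sigma' .
$$

By (9) with $\mu=1$, we have $e_1[v]\approx\|\partial v\|^2$ and $\|Xv\|\lesssim\|\partial v\|$. By (9) with $\mu=\sigma'$,

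$$
b_1[v]\gtrsim\int\Big(p'(q)\big((D_+v)^2+|\bar\nabla v|^2\big)+\sigma'\big(|\partial v|^2+r^{-2}v^2\big)\Big)dx .
$$

Considering $r\le\tau/2$ and $r\ge\tau/2$ shows that $p'(q)r^{-2}\lesssim\sigma'r^{-2}+\tau^{-2}$. So we may replace $D_+v$ by $\partial_+v$ here, at the cost of adding $\tau^{-2}\|v\|^2$ to the left side.

### The second multiplier

Take $A_+=\Phi\langle s\rangle^2$ and $A_-=\Phi\langle q\rangle^2$, where $\Phi=\phi(s)+\phi(q)\approx1$. Call the functionals $e_2,b_2$. The multiplier is $\Phi K$. Since $2(s^2-q^2)/r=4s+4q$,

$$
-\partial_-A_+=2p'(q)\langle s\rangle^2,\qquad-\partial_+A_-=2p'(s)\langle q\rangle^2,\qquad\kappa=2p'(s)\langle s\rangle^2+2p'(q)\langle q\rangle^2\ge0 .
$$

As $p'(y)\ge\langle y\rangle^{-2}$, we get $b_2[w]\ge\|\rho^{-1}Kw\|^2$. By (10), $e_2[w]\approx\|\Gamma^{\le1}w\|^2$.

### Consequences

Let $v$ range over the entries of $V$, and $w$ over those of $Z^{\le2}u$. We have shown that

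$$
\sum_ve_1[v]+\sum_we_2[w]\approx E^2,\qquad B^2\lesssim\sum_vb_1[v]+\sum_wb_2[w]+\tau^{-2}E^2 .\tag{19}
$$

**Lemma 4.** $EY\lesssim B^2+\tau^{-5/4}E^2$.

*Proof.* Where $r\le\tau/2$, (3) and (5) give

$$
\rho^{-1}\big(|\Gamma V|+|KZ^{\le2}u|\big)\lesssim\langle q\rangle^{-1}|W|\lesssim\tau^{-1}|W| .
$$

Where $r\ge\tau/2$, use $m\lesssim\tau^{-2/3}$ and $\rho^{-1}|\Gamma V|\lesssim\langle q\rangle^{-1}|TV|+\tau^{-1}|W|$. Together these give $Y\lesssim\tau^{-2/3}B+\tau^{-1}\|mW\|$. By Hölder's inequality and $m^2\le\sigma'$,

$$
\|mW\|\le\|W\|^{3/5}\,\|\langle r\rangle^{-1}mW\|^{2/5}\le E^{3/5}B^{2/5}.
$$

Thus $EY\lesssim\tau^{-2/3}EB+\tau^{-1}E^{8/5}B^{2/5}$, and Young's inequality finishes the proof. ∎

## 5. The a priori estimate

**Proposition 5.** *There are $\varepsilon_1,C_0>0$ such that, if $E\le\varepsilon_1$ on $[0,t_1]$, then*

$$
\sup_{[0,t_1]}E^2+\int_0^{t_1}B^2dt\le C_0^2\,E(0)^2 .
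$$

*Proof.* Assume $\varepsilon_1\le1$. The only term not yet estimated is the principal quasilinear term. Fix $v=\Theta u_i$, and write $h=h_i$ and $v_\alpha=\partial_\alpha v$. Write $X=X^\mu\partial_\mu+\sigma/r$, where $(X^\mu)=(\phi(q),\sigma\omega)$. Put

$$
P_v^\alpha=h^{\alpha\beta}v_\beta\,Xv-\tfrac12X^\alpha h^{\beta\gamma}v_\beta v_\gamma,\qquad [v]=|\partial v|+|v|/r .
$$

By (9), $\|[v]\|\lesssim E$. The product rule, the symmetry of $h$ and $\sigma'\le\sigma/r$ give

$$
Xv\;h^{\alpha\beta}\partial_\alpha\partial_\beta v=\partial_\alpha P_v^\alpha+I+O\Big(\frac\sigma r\,|h|\,[v]^2\Big),
$$

where

$$
I=-(\partial_\alpha h^{\alpha\beta})v_\beta\,Xv+\tfrac12X^\mu(\partial_\mu h^{\alpha\beta})v_\alpha v_\beta+\phi'(q)\,h^{\alpha\beta}v_\beta\big(\tfrac12v_\alpha-\xi_\alpha v_0\big).
$$

By (14) and (18), $(\sigma/r)|h|\lesssim E\sigma'$. So the $O$-term has integral $O(EB^2)$.

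The expression $I$ is linear in $h$. The part $G_i$ of $h$ contributes $O(\tau^{-2}E^2[v]^2)$, by (14). For the part $F_i^{j,\alpha\beta\gamma}\partial_\gamma u_j$, insert (7) in the derivatives with indices $\alpha,\beta,\gamma$. The terms without $T$ contain the factor $F_i^{j,\alpha\beta\gamma}\xi_\alpha\xi_\beta\xi_\gamma=0$. By (5) and (14), the other terms are bounded by a constant times

$$
\big(|TU||\partial v|+|\partial U||Tv|\big)[v]\lesssim\rho^{-1}|\Gamma U||\Gamma v|\,[v]\lesssim E\,m\rho^{-1}|\Gamma V|\,[v] .
$$

Hence $\|I\|_{L^1}\lesssim E^2Y+\tau^{-2}E^4$. Since $P_v=O(r^{-1/2})$ near $r=0$, its spatial divergence integrates to zero.

Now define

$$
\mathcal E=\sum_v\Big(e_1[v]+2\int P_v^0\,dx\Big)+\sum_we_2[w] .
$$

We have $\|P_v^0\|_{L^1}\lesssim E^3$, so (19) gives $\mathcal E\approx E^2$ if $\varepsilon_1$ is small. By Lemma 3,

$$
\int|Xv\,\mathcal N_v|\,dx\lesssim E^2Y,\qquad\int|\Phi Kw\,\Box w|\,dx\lesssim\|m\rho^{-1}Kw\|\,\|m^{-1}\rho\,\Box w\|\lesssim E^2Y .
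$$

Sum the identities (17), writing $\Box v=\mathcal N_v-h^{\alpha\beta}\partial_\alpha\partial_\beta v$ for the first multiplier. By (19) and Lemma 4, there is $c>0$ such that

$$
\mathcal E'+2cB^2\le C\big(E^2Y+EB^2+\tau^{-2}E^2\big)\le C'\big(EB^2+\tau^{-5/4}E^2\big).
$$

If $C'\varepsilon_1\le c$, this gives

$$
\mathcal E'+cB^2\le C''\tau^{-5/4}\mathcal E .
$$

Since $\tau^{-5/4}$ is integrable, Gronwall's inequality completes the proof. ∎

## 6. Proof of the theorem

Let $|h|=\max_i\sum_{\alpha,\beta}|h_i^{\alpha\beta}|$. We use two facts from the classical local theory [H, §6.4, in particular Theorem 6.4.11]. Their proofs apply unchanged to systems with diagonal principal part.

- **Existence and continuation.** Suppose $f,g\in C_c^\infty$ and $|h|\le1/4$ initially. Then (1) has a smooth solution with $|h|<1/2$ on a maximal interval $[0,t_*)$, compactly supported in $x$ locally uniformly in $t$. If $|h|\le1/4$ and $\partial^{\le2}u$ is bounded on $[0,t_*)\times\mathbb R^3$, then $t_*=\infty$.
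- **Uniqueness.** A $C^2$ solution with $|h|\le1/4$ is the only $C^2$ solution with its data. This is the energy inequality in backward cones for the difference of two solutions.

**Step 1: the data norm.** The identity $\langle r\rangle^2|\nabla w|^2=|\nabla w|^2+|\Lambda w|^2+|\Omega w|^2$ and the commutation relations give

$$
\mathcal D(f,g)\approx\|f\|+\sum_{|b|\le2}\Big(\sum_{1\le|a|\le4-|b|}\|\langle r\rangle\partial_x^a\Omega^bf\|+\sum_{|a|\le3-|b|}\|\langle r\rangle\partial_x^a\Omega^bg\|\Big).\tag{20}
$$

Let $f,g\in C_c^\infty$, with $\mathcal D=\mathcal D(f,g)$ small. By Sobolev embedding, $|h|\le1/4$ initially. At $t=0$ we have $|\Gamma w|\lesssim\langle r\rangle|\partial w|$. Reordering the fields gives

$$
E(0)\lesssim\|f\|+\sum_{|b|\le2}\ \sum_{1\le j+|a|\le4-|b|}\|\langle r\rangle\partial_t^j\partial_x^a\Omega^bu(0)\| .
$$

The terms with $j\le1$ occur in (20). If $j\ge2$, use $\partial_t^2=\Delta+\Box$ to lower $j$ by two, and repeat if necessary. Each error is at most $\|\langle r\rangle\Box Z^{\le2}u(0)\|$, which (15) controls. So there is $C_1\ge1$ such that

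$$
E(0)\le C_1\big(\mathcal D+E(0)^2\big)\quad\text{whenever }E(0)\le1 .
$$

Apply this to the data $(\lambda f,\lambda g)$ for $0\le\lambda\le1$. The initial time derivatives are computed from (1) by dividing by $1+h_i^{00}\ge3/4$. Thus $E(0)$ is continuous in $\lambda$, and it vanishes at $\lambda=0$. If $0<4C_1^2\mathcal D<1$, the inequality shows that it never equals $2C_1\mathcal D$. Hence $E(0)\le2C_1\mathcal D$.

**Step 2: smooth compactly supported data.** By (14), we may shrink $\varepsilon_1$ so that $E\le\varepsilon_1$ implies $|h|\le1/4$. Take $C_0\ge1$, and let $\mathcal D$ be so small that $2C_0C_1\mathcal D<\varepsilon_1$. Proposition 5 and the continuity of $E$ give $E<\varepsilon_1$ on $[0,t_*)$. By (14), $\partial^{\le2}u$ is bounded, so $t_*=\infty$. For every $R\ge1$ we obtain

$$
\sup_{t\ge0}E^2+\int_0^\infty B^2dt\lesssim\mathcal D^2 .
$$

This bounds the first two terms of (2). For the third, fix $t_1$ and choose $R=1+t_1$. By (18),

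$$
\int_0^{t_1}\!\!\int r^{-1/2}\big(|\partial V|^2+r^{-2}|V|^2\big)dx\,dt\lesssim R^{1/2}\int_0^{t_1}B^2dt+R^{-1/2}\int_0^{t_1}E^2dt\lesssim R^{1/2}\mathcal D^2 ,
$$

where we used (9) for $\|V/r\|$. This proves (2).

**Step 3: general data.** By (20), radial cutoff followed by radial mollification approximates $(f,g)$ in the norm $\mathcal D$ by $C_c^\infty$ data. Indeed, both operations commute with $\Omega$, and the cutoff errors tend to zero because $\Omega^{\le2}f\in L^2$.

The corresponding solutions $u^n$ satisfy (2) uniformly. In particular, $\partial^{\le4}u^n$ is bounded in $L^\infty_tL^2_x$, so $\partial^{\le3}u^n$ is bounded in $L^\infty_tL^6_x$. On bounded cylinders in $\mathbb R^4$, the space $W^{1,6}$ embeds compactly in $C^0$. A subsequence therefore converges in $C^2_{\rm loc}([0,\infty)\times\mathbb R^3)$ to a solution $u$ of (1) with data $(f,g)$.

The estimate (2) passes to the limit by weak lower semicontinuity. Since $|h|\le1/4$ for the limit, it is the unique $C^2$ solution. ∎
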